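# DYNAMICS OF SPHERES AND OVERLAPPING RIGID POLYMERS: A LOGARITHMIC LAW FOR VISCOSITY AND FRICTION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variational bounds are used to study steady Stokes flow in a solution of rigid Gaussian chains without excluded volume. The effective medium theory of Mondescu and Muthukumar predicts that the viscosity and the probe friction coefficients diverge at the polymer volume fraction $\Phi\simeq0.31$. It also predicts that the friction of a probe sphere is independent of the size ratio $t=R_g/a$. We retain all hydrodynamic interactions, without preaveraging or closure, and prove upper and lower bounds that agree up to absolute constants. Above a fixed value of $\Phi$, and for every draining parameter $h$, the relative viscosity increment is of order $\Phi^2\log(1+h/\Phi)$. The reduced friction of a probe chain is of order $\Phi\log(1+h/\Phi)$. The friction of a sphere larger than the mesh is also determined, and it depends on $t$. At small $\Phi$ the viscosity is bounded uniformly in $h$. The viscosity thus has a freezing transition, but only in the limit $h\to\infty$, and the divergence is logarithmic. With fixed spheres present, an explicit bound shows that the mean mobility of a probe sphere never vanishes.

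## I. INTRODUCTION

The hydrodynamics of polymer solutions goes back to the free-draining coil of Debye [1] and to the partially draining coil of Kirkwood and Riseman [2]. At finite concentration it has been treated mainly by self-consistent screening theories [3] and by scaling arguments [4]. For unentangled flexible Gaussian chains, scaling gives a viscosity proportional to the square of the overlap parameter. Variational bounds for polymer transport coefficients were developed by Fixman [5]. The size dependence of the mobility of a sphere has been calculated for dilute coils [6].

Mondescu and Muthukumar [7] considered rigid, mutually penetrable Gaussian chains together with spheres. Using preaveraging and an effective medium closure, they found for the polymer solution

$$\frac{\eta_0}{\eta^{\rm eff}}=D^P=D^S=1-\frac{18}{\pi^{3/2}}\,\Phi .$$

Here $\Phi=\frac{4\pi}{3}R_g^3c^{POL}$ is the volume fraction of coils. The quantities $D^P$ and $D^S$ are the inverse friction coefficients of a probe chain and of a probe sphere, relative to their values in pure solvent.

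Rigorous theories of the effective viscosity require diluteness, control of the gaps between particles, or subcritical clustering [8]. Overlapping Gaussian chains have none of these properties, since they intersect and percolate [9]. To our knowledge, matching bounds on their transport coefficients have not been obtained before.

In this paper we derive such bounds. Let each chain have $N$ segments of friction coefficient $\zeta_0$, and define the draining parameter

$$h=\frac{N\zeta_0}{6\pi\eta_0R_g}.$$

We write $A\lesssim B$ if $A\le CB$ with an absolute constant $C$, and $A\asymp B$ if also $B\lesssim A$. Our main result is that there is an absolute constant $\Phi_1$ such that, for all $\Phi\ge\Phi_1$ and all $0<h<\infty$,

$$\frac{\eta^{\rm eff}}{\eta_0}-1\asymp\Phi^2\log\Big(1+\frac h\Phi\Big),\tag{1}$$

$$\frac{\zeta^P}{\eta_0R_g}\asymp\Phi\log\Big(1+\frac h\Phi\Big),\tag{2}$$

$$\frac{\zeta^S}{\eta_0a}\asymp1+\min\Big\{\frac{\Phi h}{t^2},\ \Phi^2\log\Big(1+\frac h\Phi\Big)\Big\}\qquad(t\le\Phi).\tag{3}$$

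Here $\zeta^P$ and $\zeta^S$ are the mean friction coefficients of a probe chain and of a probe sphere of radius $a$. We also show that there is $\Phi_0>0$ such that

$$\sup_h\eta^{\rm eff}<\infty\qquad(\Phi<\Phi_0).\tag{4}$$

The logarithm has a simple interpretation. Two overlapping coils approach within a distance $r$ at about $R_g/r$ places, and each place has a friction of order $\eta_0r$. Every octave of length therefore contributes equally. The proof must show that these contributions survive screening and that incompressibility adds nothing larger.

The assumptions are the following.

*a)* The chains are rigid, continuous, monodisperse Gaussian curves, placed according to a Poisson process. Chains and spheres are penetrable.

*b)* The solvent is incompressible and obeys the steady Stokes equations.

*c)* The force on a segment is proportional to its slip velocity, as in Ref. [2]. The stick condition on a continuous chain used in Ref. [7] corresponds to $h\to\infty$. For a given polymer, $h\propto N^{1/2}$.

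*d)* The chains may rotate freely, or only translate as in Ref. [7]. Equations (1)–(4) hold under either convention.

*e)* Fixed spheres are absent except in Sec. IV F.

Section II gives the variational formulation. Section III establishes general upper and lower bounds on the dissipation. Section IV applies them to specific systems, and Sec. V discusses the results. Three probabilistic calculations are placed in the Appendices.

## II. VARIATIONAL THEORY OF THE FLOW IN A SOLUTION OF RIGID POLYMERS

### A. Fluid and particles

We set $\eta_0=1$ and measure lengths in units of $\sqrt2R_g$. Chain $\alpha$ is then a standard Brownian path $X_\alpha(s)$, $0\le s\le1$. The starting points form a Poisson process of density $\lambda$, and each chain has total segment friction $\gamma$. In these units

$$\lambda=\frac{3\Phi}{\sqrt2\,\pi},\qquad\gamma=3\sqrt2\,\pi h,\qquad a=\frac1{\sqrt2\,t}.\tag{5}$$

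Brackets denote the ensemble average, and $B(x,r)$ is the closed ball of center $x$ and radius $r$.

A *trial motion* consists of a continuous divergence-free field $u\in H^1_{\rm loc}$ and a rigid velocity field $V_\alpha$ for each chain. The slip is $g_\alpha(s)=|u-V_\alpha|(X_\alpha(s))$, and the dissipation in a region $A$ is

$$\mathcal D(A)=\int_A|\nabla u|^2dx+\gamma\sum_\alpha\int_0^1\mathbf 1_A(X_\alpha(s))\,g_\alpha(s)^2\,ds.\tag{6}$$

The Euler–Lagrange equations are the Stokes equations with segment forces $\gamma(V_\alpha-u)\,ds$, together with zero force and torque on every free chain. The transport coefficients are defined by minimum dissipation.

* **Viscosity.** $\eta^{\rm eff}$ is the infimum of $\langle\mathcal D([0,1)^3)\rangle$ over trial motions for which $u-u_0$ and $V_\alpha-u_0$ are stationary, where $u_0=x_2e_1$. Stationary means that translating the configuration by $z\in\mathbb Z^3$ translates these fields by $z$.
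* **Probe chain.** $\zeta_\alpha$ is the infimum of $\mathcal D(\mathbb R^3)$ subject to $V_\alpha=e_1$. Its mean over chains is $\zeta^P$. Thus $\lambda\zeta^P=\langle\sum\zeta_\alpha\rangle$, summed over the chains starting in $[0,1)^3$.
* **Probe sphere.** $\zeta^S$ is the mean of the infimum of $\mathcal D(\mathbb R^3)$ subject to $u=e_1$ on $B(y,a)$. It does not depend on $y$.

In the probe problems, $u$ has compact support and only finitely many $V_\alpha$ are nonzero. The upper bounds in Eqs. (1)–(4) will use only translations, while the lower bounds allow all rigid motions. This accounts for assumption *d*.

### B. Length scales and Poisson estimates

Until Sec. IV D we assume $\gamma\ge\lambda\ge1$. Let $\xi$ and $\ell$ be the largest powers of two not exceeding $1/\lambda$ and $1/\gamma$. Here $\xi$ is the mesh size, and pieces of chain smaller than $\ell$ are freely drained. We put

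$$\mathcal R=\{\ell,2\ell,\dots,\xi\},\qquad\Lambda=\#\mathcal R\asymp\log(1+\gamma/\lambda).$$

Let ${\rm vol}_\alpha(r)$ be the volume within distance $r$ of chain $\alpha$. Spitzer's formula [10] is

$$\langle{\rm vol}_\alpha(r)\rangle=2\pi r+4\sqrt{2\pi}\,r^2+\tfrac{4\pi}3r^3.\tag{7}$$

Take $\rho\in\mathcal R$, and let $B$ be a ball of center $x$ and radius between $2\rho$ and $C\rho$. By Eq. (7), the number $n_B$ of chains meeting $B$ is Poisson with mean $\asymp\lambda\rho$. We call a variable $Z\ge0$ *tame for* $B$ if

$$\langle Z^p\,\mathbf 1\{n_B\ge j\}\rangle\le C_p(\lambda\rho)^j\qquad(p\ge1,\ j=0,1,2),\tag{8}$$

with $C_p$ independent of $\lambda,\gamma,a,\rho$. Sums, products and positive powers of tame variables are tame. Appendices A and B prove that the following variables are tame.

**(T1)** The sum $\sum W_\alpha$ over chains within distance $C\xi$ of $x$. Here $W$ is any *weight*, meaning a nonnegative function of the shape of a chain whose moments are all bounded by absolute constants. Examples are the powers of $1+{\rm diam}X_\alpha$, and ${\rm vol}_\alpha(r)/r$ for $r\lesssim1$.

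**(T2)** The sum $\sum_\alpha I^\rho_\alpha(x)$, where

$$I_\alpha^\rho(x)=\int_0^1\frac{\mathbf 1\{|X_\alpha(s)-x|\le2\rho\}}{|X_\alpha(s)-x|^2}\,ds.$$

**(T3)** The resolution $Y_Q$ needed to find a passage through a cube $Q\subset B$. Divide $Q$ into $k^3$ closed cells, with $k$ a power of two, and call a cell *free* if it meets no chain. Then $Y_Q$ is the least $k$ for which a face-connected set of free cells fills more than $15/16$ of $Q$. We denote that connected component by $G_Q$.

The logarithm will enter through the following estimate. If $\|Z_\rho\|_p^p\lesssim(\lambda\rho)^2$ for $p=4/3$ and $p=4$, on any probability space, then

$$\sum_{\rho\le\rho'}\frac{\|Z_\rho\|_{4/3}\|Z_{\rho'}\|_4}{\rho\rho'}\lesssim\lambda^2\sum_{\rho\le\rho'}\Big(\frac\rho{\rho'}\Big)^{1/2}\lesssim\lambda^2\Lambda,\tag{9}$$

with all scales in $\mathcal R$. By Hölder's inequality, the same bound holds for $\|\sum_\rho Z_\rho/\rho\|_2^2$.

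## III. CALCULATION OF UPPER AND LOWER BOUNDS ON THE DISSIPATION

### A. An incompressible flow that follows every chain

Tile space with dyadic cubes $P$ of side $\xi$, and let $P^+$ be the set of points within $20\xi$ of $P$. A chain is *near* $P$ if it meets $P^+$, and $n_P$ is the number of such chains. Given a smooth divergence-free field $w_\alpha$ for each chain, put

$$\omega_P=\max_{\alpha\text{ near }P}\ \sup_{P^+}\big(|w_\alpha|+\xi|\nabla w_\alpha|\big),$$

with $\omega_P=0$ if $n_P=0$. We shall construct a continuous divergence-free field $v$ that vanishes on $P$ when $\omega_P=0$ and satisfies

$$\int_P|\nabla v|^2+\gamma\sum_\alpha\int_0^1\big(\mathbf 1_P|v-w_\alpha|^2\big)(X_\alpha(s))\,ds\le\omega_P^2M_P.\tag{10}$$

The variable $M_P$ depends only on the configuration, and for every weight $W$,

$$\Big\langle M_P\sum_{\alpha\text{ near }P}W_\alpha\Big\rangle\lesssim\xi^3\lambda^2\Lambda.\tag{11}$$

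All choices below are made so as to commute with lattice translations.

*Interpolation.* Let $d_\alpha(x)=\ell+{\rm dist}(x,X_\alpha)$. Add an index $0$ with $d_0=6\xi$ and $w_0=0$, and let $d_*$ be the minimum over all indices. Define

$$f=\sum_\alpha\theta_\alpha w_\alpha,\qquad\theta_\alpha=\frac{(2d_*-d_\alpha)_+}{\sum_\beta(2d_*-d_\beta)_+},$$

where the sums include the index $0$. Only chains within $12\xi$ of $x$ contribute, and the denominator is at least $d_*$.

Call a dyadic cube $Q$ of side $\rho$ *crowded* if at least two chains meet the concentric ball $B_Q$ of radius $7\rho$. Starting from the cubes $P$, divide every crowded cube of side greater than $\ell$ into eight children. Let $\mathcal T$ be the family of all cubes obtained, including the $P$. Its undivided members, the *leaves*, tile space.

In an uncrowded cube, all indices except at most one have $d_\beta\ge6\rho$. If the cube meets chain $\alpha$, then $d_\alpha\le3\rho$ there. Hence

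$$f=w_\alpha\quad\text{on every uncrowded leaf that meets chain }\alpha.\tag{12}$$

At a point of a leaf where two of the $\theta_\alpha$ are positive, we have $d_*\ge\rho$. For an uncrowded leaf this follows from the bound $d_\beta\ge6\rho$, and for a crowded leaf from $\rho=\ell$. Therefore

$$|\nabla f|\lesssim\omega_P(1+n_P)/\rho\quad\text{on every leaf }Q\subset P.\tag{13}$$

*Removal of the divergence.* We use Bogovskii's theorem [11]. On a box of fixed shape, a function $\varphi\in L^4$ of zero mean equals ${\rm div}\,b$ for some $b\in W_0^{1,4}$ with $\|\nabla b\|_4\lesssim\|\varphi\|_4$.

Now let $G$ be a face-connected union of cells of side $\rho/k$ in a cube of side $\rho$, and let $\varphi$ be bounded with zero mean on $G$. Subtract the cell averages and transfer them along a spanning tree of the cells. This splits $\varphi$ into at most $2k^3$ functions of zero mean. Each is bounded by $2k^3\sup|\varphi|$ and is supported in one cell or two adjacent cells. Bogovskii's theorem and the embedding $W^{1,4}\subset C^0$ give a continuous field $b$, zero outside the interior of $G$, with

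$${\rm div}\,b=\varphi,\qquad\rho^{-1}\sup|b|+\rho^{-3/4}\|\nabla b\|_4\lesssim k^6\sup|\varphi|.\tag{14}$$

We apply this along the tree of cubes, in the manner of the decomposition method for irregular domains [12]. Let $\psi_Q=\mathbf 1_{G_Q}/|G_Q|$. Let $m_Q$ be the flux of $f$ out of $Q\subset P$, so that $|m_Q|\le6\rho^2\omega_P$. Let $m_{PP'}$ be the flux from $P$ into an adjacent cube $P'$. Since fluxes are additive,

$$\begin{aligned}{\rm div}f={}&\sum_{Q\text{ leaf}}\big(\mathbf 1_Q\,{\rm div}f-m_Q\psi_Q\big)+\sum_{Q\text{ divided}}\ \sum_{Q'\text{ child of }Q}m_{Q'}(\psi_{Q'}-\psi_Q)\\&+\sum_{\{P,P'\}}m_{PP'}(\psi_P-\psi_{P'}).\end{aligned}\tag{15}$$

Every term has zero mean, and we apply Eq. (14) to each.

1. For a leaf we take $G=Q$ and $k=1$. By Eq. (12), the term is zero if the leaf is uncrowded and meets a chain.
2. For a parent and child we take $G=G_Q\cup G_{Q'}$. This set is connected because $|G_{Q'}|>\frac{15}{128}|Q|>|Q\setminus G_Q|$.
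3. For adjacent $P,P'$ we choose a cube $\tilde Q$ made of eight tiles and containing both. We take $G=G_{\tilde Q}\cup G_P\cup G_{P'}$, which is connected for the same reason.

Let $v$ be $f$ minus all these corrections. It is divergence-free, and it vanishes on $P$ if $\omega_P=0$. Only the corrections belonging to crowded leaves can be nonzero on a chain. Thus $v=w_\alpha$ on chain $\alpha$ outside the crowded leaves. Inside them, $|v-w_\alpha|\lesssim\omega_P(1+n_P)$ on the chain.

*Cost of the flow.* On $P$ write $\nabla v=\sum_\rho H_\rho$. The term $H_\rho$ collects the corrections belonging to leaves and parents of side $\rho$, together with $\nabla f$ on those leaves. Corrections of the third kind are included in $H_\xi$.

For $x$ in a dyadic cube $Q\subset P$ of side $\rho$, set

$$Z_\rho(x)=C(1+n_P)\,k_Q^6\,\mathbf 1\{Q\in\mathcal T\},$$

where $k_Q\ge1$ is the largest resolution used in $H_\rho$ on $Q$. It is at most twice the maximum of a bounded number of variables of type (T3). Equations (13) and (14) give

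$$\|H_\rho\|_{L^p(P)}\le\omega_P\,\rho^{-1}\|Z_\rho\|_{L^p(P)}\qquad(1\le p\le4).$$

By Hölder's inequality, Eq. (10) therefore holds with

$$M_P=2\sum_{\rho\le\rho'}\frac{\|Z_\rho\|_{L^{4/3}(P)}\|Z_{\rho'}\|_{L^4(P)}}{\rho\rho'}+C\gamma(1+n_P)^2\sum_{Q}\mu(Q).\tag{16}$$

The last sum runs over the crowded leaves in $P$, and $\mu(Q)=\sum_\alpha\int\mathbf 1_Q(X_\alpha(s))\,ds$.

Put $T=\sum_{\alpha\text{ near }P}W_\alpha$. A cube of side $\rho<\xi$ belongs to $\mathcal T$ only if its parent is crowded. Equation (8) with $j=2$, for the ball of the parent, gives

$$\langle(T^{1/2}Z_\rho(x))^p\rangle\lesssim(\lambda\rho)^2.$$

For $\rho=\xi$ the same bound follows with $j=0$, since $\lambda\xi\asymp1$. By Hölder's inequality and Eq. (9), the first part of Eq. (16) contributes $\lesssim\xi^3\lambda^2\Lambda$ to $\langle TM_P\rangle$.

For a cube of side $\ell$ and center $x_Q$ we have $\mu(Q)\le\ell^2\sum_\alpha I_\alpha^\ell(x_Q)$. By (T2), the second part contributes

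$$\lesssim\gamma\,(\xi/\ell)^3\,\ell^2(\lambda\ell)^2\le\xi^3\lambda^2 .$$

This proves Eq. (11).

### B. Dissipation forced by the contacts

For the lower bounds we compare the solution with a network of dampers, as is done for closely packed particles [13]. In the present case each damper is spread over all the scales in $\mathcal R$.

Assign each chain to the site $z\in\mathbb Z^3$ for which $X_\alpha(0)\in z+[0,1)^3$. Discarding chains can only lower $\mathcal D$. We retain only the chains contained in the ball $B(z,K)$ about their site, where $K$ is an absolute constant fixed in Appendix C.

For any trial motion, define the relative velocity summed over contacts,

$$J_\alpha=\sum_{r\in\mathcal R}\sum_{\beta\ne\alpha}J^r_{\alpha\beta},\qquad J^r_{\alpha\beta}=\frac1{r^3}\iint_{|X_\alpha(s)-X_\beta(s')|\le r}\big|V_\alpha(X_\alpha(s))-V_\beta(X_\beta(s'))\big|\,ds\,ds'.$$

The integrand is at most $g_\alpha(s)+g_\beta(s')+|u(X_\alpha(s))-u(X_\beta(s'))|$. For $|y-y'|\le r$, the standard potential estimate [14] gives

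$$|u(y)-u(y')|\lesssim\int_{B(y,r)}|\nabla u(x)|\Big(\frac1{|x-y|^2}+\frac1{|x-y'|^2}\Big)dx\le5r^2\int_{B(y,r)}\frac{|\nabla u(x)|\,dx}{|x-y|^2|x-y'|^2}.$$

Put $S_\alpha^r=\sum_{\beta\ne\alpha}I_\beta^r$ and

$$A_\alpha=\sum_r\frac{I^r_\alpha S^r_\alpha}r,\qquad A'_\alpha=\sum_r\frac{S^r_\alpha}r,\qquad A''_\alpha=\sum_r\frac{I^r_\alpha}r .$$

Using $r^{-2}\le|y-y'|^{-2}$ in the slip terms, we obtain

$$J_\alpha\lesssim\int|\nabla u|A_\alpha\,dx+\int g_\alpha A'_\alpha(X_\alpha)\,ds+\sum_{\beta\ne\alpha}\int g_\beta A''_\alpha(X_\beta)\,ds.$$

All three integrals are confined to the set $\mathcal N_\alpha$ of points within $2\xi$ of chain $\alpha$. Let $n(x)$ count the sets $\mathcal N_\alpha$ containing $x$, and give each chain the share

$$E_\alpha=\int_{\mathcal N_\alpha}\frac{d\mathcal D}{n}$$

of the dissipation. For any family of chains, $\sum E_\alpha\le\mathcal D(\bigcup\mathcal N_\alpha)$. The Cauchy–Schwarz inequality yields

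$$J_\alpha^2\lesssim E_\alpha\Gamma_\alpha,\tag{17}$$

where

$$\Gamma_\alpha=\int nA_\alpha^2\,dx+\frac1\gamma\int(nA_\alpha'^2)(X_\alpha)\,ds+\frac1\gamma\sum_{\beta\ne\alpha}\int(nA_\alpha''^2)(X_\beta)\,ds$$

does not depend on the trial motion.

To bound the mean of $\sum\Gamma_\alpha$ per unit volume we restore the discarded chains, which only increases it. The first term contributes at most $\langle(\sum_rZ_r/r)^2\rangle$, where now

$$Z_r=n(0)^{1/2}\sum_\alpha I^r_\alpha(0)S^r_\alpha(0).$$

This variable is tame and vanishes unless two chains meet $B(0,2r)$. By Eq. (9), the contribution is $\lesssim\lambda^2\Lambda$.

Seen from a given chain, the other chains form an independent copy of the Poisson process. Also, $\sum_{\alpha\ne\beta}A_\alpha''^2\le A_\beta'^2$. Each of the two remaining terms therefore contributes at most

$$\frac\lambda\gamma\Big\langle(1+n(0))\Big(\sum_r\frac1r\sum_\beta I^r_\beta(0)\Big)^2\Big\rangle\lesssim\frac\lambda\gamma\Big(\sum_r\frac{(\lambda r)^{1/2}}r\Big)^2\lesssim\frac{\lambda^2}{\gamma\ell}\lesssim\lambda^2.$$

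Here we used Minkowski's inequality and Eq. (8) with $j=1$. Altogether,

$$\Big\langle\sum_{\alpha\text{ at site }z}\Gamma_\alpha\Big\rangle\lesssim\lambda^2\Lambda.\tag{18}$$

### C. From the contacts to a coarse-grained motion

For a rigid field write $\|V\|_z=|V(z)|+|\nabla V|$. A rigid field is determined by its values at three noncollinear points. By continuity there is an absolute $\varepsilon_0<1/2$ such that

$$\sum_{i,j=1}^3|V(x_{ij})\cdot\hat n_{ij}|\gtrsim\|V\|_z\tag{19}$$

whenever $|x_{ij}-z-e_i|\le\varepsilon_0$ and $|\hat n_{ij}-e_j|\le4\varepsilon_0$.

Cut each unit cube into two halves. A retained chain starting in the right half is a *connector*. A chain starting in the left half is an *anchor* of its site $z$ if it meets three conditions:

* It lies in $B(z,K_1)$.
* It stays within $\varepsilon_0$ of $z+e_i$ for $s\in T_i=[i/4,\,i/4+1/8]$, for $i=1,2,3$.
* It satisfies

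$$\iint\frac{ds\,ds'}{|X(s)-X(s')|}\le K_1,\qquad\iint\mathbf 1\{|X(s)-X(s')|\le2a\}\,ds\,ds'\le K_1a^2.\tag{20}$$

When there is no probe sphere we put $a=1$. The second condition has positive probability. The first integral in Eq. (20) has finite mean, and the second has mean at most $8a^2$. We can therefore fix an absolute $K_1$ for which the mean number of anchors per site is at least $2c_0\lambda$, with $c_0>0$ absolute.

A connector $\beta$ is *linked* to an anchor $\alpha$ at scale $r$ if each of the nine sets

$$\{(s,s'):\ s\in T_i,\ X_\beta(s')-X_\alpha(s)\in B(re_j/2,\varepsilon_0r)\}\tag{21}$$

has area at least $c_1r^3$. Appendix C provides absolute constants $c_1,p_0>0$ and $K\ge K_1$ with the following property. Fix $r\le1$, an anchor at $z$, and an anchor at $z$ or at a neighboring site. Then a chain started in the right half of the cube at $z$ is, with probability at least $p_0$, a connector linked to both at scale $r$.

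A link transmits both force and torque. Let $\hat n$ be the direction of $X_\beta(s')-X_\alpha(s)$. The rigid field $V_\beta$ has the same component along $\hat n$ at these two points. Hence the integrand of $J^r_{\alpha\beta}$ is at least $|(V_\alpha-V_\beta)(X_\alpha(s))\cdot\hat n|$. Each set (21) contains a point where the integrand is at most $J^r_{\alpha\beta}/c_1$. Equation (19) then gives

$$\|V_\alpha-V_\beta\|_z\lesssim J^r_{\alpha\beta}\qquad\text{for every link.}\tag{22}$$

Call a site $z$ *good* if the following hold.

1. It has between $c_0\lambda$ and $\lambda$ anchors.
2. Its anchors satisfy $\sum\Gamma_\alpha\le K_2\lambda^2\Lambda$.
3. For every anchor $\alpha$ at $z$ and every anchor $\alpha'$ at $z$ or a neighbor, there are at least $p_0\lambda\Lambda/4$ pairs $(\beta,r)$ such that $\beta$ is a connector at $z$ linked to both at scale $r\in\mathcal R$.

The first condition holds with probability tending to one as $\lambda\to\infty$. By Eq. (18), the second fails with probability $\lesssim1/K_2$.

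For the third, condition on the anchors. The number of pairs, divided by $\Lambda$, is a Poisson sum of terms in $[0,1]$ with mean at least $p_0\lambda/2$. The Chernoff bound and a union bound over $(\alpha,\alpha')$ give a failure probability $\lesssim\lambda^2e^{-p_0\lambda/16}$.

Thus a site is good with probability as close to one as we wish, once $K_2$ and $\lambda$ are large. This holds uniformly in $\gamma$ and $a$, and the range of dependence is an absolute constant.

For anchors as in the third condition, summing Eq. (22) over the common links gives

$$\|V_\alpha-V_{\alpha'}\|_z\lesssim\frac{J_\alpha+J_{\alpha'}}{\lambda\Lambda}.$$

Let $\bar V_z$ be the average of $V_\alpha$ over the anchors at $z$, and let $\mathcal D_z=\mathcal D(B(z,K+2))$. At a good site, Eq. (17) and the Cauchy–Schwarz inequality bound the average of $J_\alpha$ by $C(\Lambda\mathcal D_z)^{1/2}$. Hence neighboring good sites satisfy

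$$\|\bar V_z-\bar V_{z'}\|_z^2\lesssim\frac{\mathcal D_z+\mathcal D_{z'}}{\lambda^2\Lambda}.\tag{23}$$

At least half of the anchors of a good site have $\Gamma_\alpha\le2K_2\lambda\Lambda/c_0$. We call these anchors *regular*. They satisfy

$$\|V_\alpha-\bar V_z\|_z^2\lesssim\frac{E_\alpha}{\lambda\Lambda}+\frac{\mathcal D_z}{\lambda^2\Lambda}.\tag{24}$$

To pass around the bad sites we use two known results.

* A bond process with a fixed range of dependence and marginals close enough to one dominates independent bond percolation with parameter $0.9$ [15].
* In that percolation process, the distance from a site to the infinite cluster $\mathcal C$ has an exponential tail. For $k\ge C|z-z'|$, the probability that $z$ and $z'$ are connected, but by no path shorter than $k$, is at most $Ce^{-ck}$ [16].

We take $\Phi_1$ large enough that the first result applies to the bonds joining good sites. Averaging the coupling over translations and passing to a limit makes it stationary.

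Let $\pi(z)$ be the site of $\mathcal C$ nearest to $z$, with ties broken lexicographically, and set $U_z=\bar V_{\pi(z)}$. By the second result there are stationary variables $R_z\ge1$, with all moments bounded, such that $\pi(z)$ is joined to $\pi(z')$ by a path of good sites inside $B(z,R_z)$ for every neighbor $z'$. Summing Eq. (23) along these paths gives

$$\Delta_z:=\sum_{z'\sim z}\|U_z-U_{z'}\|_z\lesssim\frac{R_z}{\lambda\Lambda^{1/2}}\sum_{|y-z|\le R_z}\mathcal D_y^{1/2}.\tag{25}$$

For the probe problems we also need to control $U_z$ itself. In those problems only finitely many $U_z$ are nonzero, almost surely. Let $\{\chi(x-z)\}$ be a smooth partition of unity, with $\chi$ supported in $(-1,1)^3$ and equal to one near the origin. Put $U(x)=\sum_z\chi(x-z)U_z(x)$.

The strain $\epsilon_{ij}$ of $U$ is bounded by the nearby $\Delta_z$. The identity $\nabla^2U_i=2\partial_j\epsilon_{ij}-\partial_i\epsilon_{jj}$ gives $|U(x)|\lesssim\int|\epsilon(y)||x-y|^{-2}dy$. Since $U=U_z$ near $z$,

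$$\|U_z\|_z\lesssim\sum_y\frac{\Delta_y}{(1+|y-z|)^2}\lesssim\frac1{\lambda\Lambda^{1/2}}\sum_yL_{zy}\mathcal D_y^{1/2},\qquad L_{zy}=\sum_{y'}\frac{R_{y'}\mathbf 1\{|y-y'|\le R_{y'}\}}{(1+|y'-z|)^2}.$$

Minkowski's inequality gives $\langle L_{zy}^2\rangle^{1/2}\lesssim(1+|y-z|)^{-2}$. For $b\ge1$ define $\Theta_b^2=\sum_y(\sum_{|z|\le b}L_{zy})^2$. Writing $\mathcal D$ for $\mathcal D(\mathbb R^3)$, we conclude that

$$\sum_{|z|\le b}\|U_z\|_z\lesssim\Theta_b\Big(\frac{\mathcal D}{\lambda^2\Lambda}\Big)^{1/2},\qquad\langle\Theta_b^2\rangle\lesssim b^5.\tag{26}$$

## IV. RESULTS FOR SPECIFIC EXAMPLES

### A. Shear viscosity of overlapping chains

For the upper bound take $V_\alpha=u_0(X_\alpha(0))$, $w_\alpha=V_\alpha-u_0$ and $u=u_0+v$. Then

$$\omega_P^2\lesssim\sum_{\alpha\text{ near }P}(1+{\rm diam}X_\alpha)^2.$$

Summing Eqs. (10) and (11) over the $\xi^{-3}$ tiles of the unit cube gives $\eta^{\rm eff}\lesssim\lambda^2\Lambda$.

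For the lower bound consider any admissible motion of finite mean dissipation. Equation (25) and the Cauchy–Schwarz inequality give

$$\langle\Delta_0\rangle\lesssim\big(\langle\mathcal D_0\rangle/\lambda^2\Lambda\big)^{1/2}.$$

Let $d=e_1+e_2$. The sequence $q_k=d\cdot(U_{kd}-u_0)(kd)$ is stationary. A rigid motion does not stretch the segment from $0$ to $d$, so

$$q_1-q_0=d\cdot(U_d-U_0)(0)-1.$$

The first term on the right is bounded by $C(\Delta_0+\Delta_{e_1})$. An integrable increment of a stationary sequence has mean zero, as one sees by truncating the sequence. Hence $\langle\Delta_0\rangle\gtrsim1$, and $\langle\mathcal D_0\rangle\gtrsim\lambda^2\Lambda$. After enlarging $\Phi_1$ if necessary,

$$\eta^{\rm eff}-1\asymp\lambda^2\Lambda.\tag{27}$$

### B. One chain pulled through the solution

Take $V_\alpha=w_\alpha=e_1$ for the probe, zero for the other chains, and $u=v$. Equation (10) bounds $\zeta_\alpha$ by the sum of $M_P$ over the tiles near the probe. By stationarity and Eq. (11),

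$$\lambda\zeta^P\le\sum_{P\subset[0,1]^3}\langle n_PM_P\rangle\lesssim\lambda^2\Lambda.$$

For the converse let $\mathcal A$ be the event that $0\in\mathcal C$ and $\Theta_1\le C$. For large $C$ its probability is bounded below by an absolute constant. On $\mathcal A$, Eqs. (24) and (26) show that every regular anchor at the origin satisfies

$$\|V_\alpha\|_0^2\lesssim\frac{E_\alpha}{\lambda\Lambda}+\frac{\mathcal D}{\lambda^2\Lambda}.\tag{28}$$

If such an anchor is the probe, the left side equals one. Since $E_\alpha\le\mathcal D$, it follows that $\zeta_\alpha\gtrsim\lambda\Lambda$. There are at least $c_0\lambda/2$ such anchors, and so

$$\zeta^P\asymp\lambda\Lambda.\tag{29}$$

### C. One sphere pulled through the solution

*Upper bound.* The condition $t\le\Phi$ implies $a\ge\xi/3$. Choose a smooth divergence-free field $u_y$ that equals $e_1$ on $B(y,100a)$ and vanishes outside $B(y,200a)$, with $|u_y|+a|\nabla u_y|\lesssim1$. Taking $u=u_y$ and leaving all chains at rest gives

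$$\zeta^S\lesssim a+\lambda\gamma a^3.\tag{30}$$

Alternatively, let $V_\alpha$ be the value of $u_y$ at the point of chain $\alpha$ closest to $y$. Put $w_\alpha=V_\alpha-u_y$ and $u=u_y+v$. If $P$ meets the sphere, then $P^+\subset B(y,100a)$, so $\omega_P=0$. The motion is therefore admissible.

For any $P$ and any chain near it, $w_\alpha$ vanishes on $P^+$ unless the chain comes within $400a$ of $y$. Consequently

$$\int\omega_P^2\,dy\lesssim a\sum_{\alpha\text{ near }P}W_\alpha,\qquad W_\alpha=\frac{{\rm vol}_\alpha(400a)}a\min\Big\{1,\frac{(1+{\rm diam}X_\alpha)^2}{a^2}\Big\}.\tag{31}$$

This $W$ is a weight, uniformly in $a$. For $a\le1$ it is at most ${\rm vol}_\alpha(400a)/a$, and for $a\ge1$ it is $\lesssim(1+{\rm diam}X_\alpha)^5$.

Now sum Eq. (10) over all $P$ and average over $y\in[0,1)^3$. By stationarity, this has the same mean as summing over $P\subset[0,1]^3$ and integrating over all $y$. Equation (11) gives $\zeta^S\lesssim a+a\lambda^2\Lambda$.

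*Lower bound for $a\le2K+2$.* Work on $\mathcal A$, and put $\mu_\alpha(y)=\int\mathbf 1\{X_\alpha(s)\in B(y,a)\}\,ds$.

Suppose first that $\mathcal D\le c\lambda^2\Lambda$ with $c$ small. By Eq. (28), each regular anchor at the origin either has $E_\alpha\gtrsim\lambda\Lambda$, or has $|V_\alpha|\le1/2$ along its whole length. In the latter case its slip inside the sphere dissipates at least $\gamma\mu_\alpha(y)/4$. Hence

$$\mathcal D\gtrsim\sum_{\alpha\text{ regular at }0}\min\{\gamma\mu_\alpha(y),\lambda\Lambda\}.\tag{32}$$

This also holds when $\mathcal D>c\lambda^2\Lambda$, because the sum has at most $\lambda$ terms.

We have $\int\mu_\alpha\,dy=\frac{4\pi}3a^3$, and Eq. (20) gives $\int\mu_\alpha^2\,dy\le\frac{4\pi}3K_1a^5$. At least half of the first integral therefore comes from points where $\mu_\alpha\le2K_1a^2$. It follows that

$$\int\min\{\gamma\mu_\alpha,\lambda\Lambda\}\,dy\gtrsim a\min\{\gamma a^2,\lambda\Lambda\}.$$

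Averaging Eq. (32) over $y\in B(0,3K+2)$ and over the ensemble gives $\zeta^S\gtrsim a\min\{\lambda\gamma a^2,\lambda^2\Lambda\}$.

*Lower bound for $a>2K+2$.* Center the sphere at the origin. If $z\in\mathcal C$ and $|z|\le a/2$, the anchors at $z$ lie inside the sphere. Each of them then satisfies $1\le\int g_\alpha\,ds+C\|V_\alpha\|_z$. Average over the regular anchors, and use Eq. (24) and $\gamma\gtrsim\lambda\Lambda$. This gives

$$1\lesssim\|U_z\|_z+(\mathcal D_z/\lambda^2\Lambda)^{1/2}.$$

Summing over $z$ and applying Eq. (26),

$$\#\big(\mathcal C\cap B(0,a/2)\big)\lesssim\big(\Theta_{a/2}+a^{3/2}\big)(\mathcal D/\lambda^2\Lambda)^{1/2}.$$

With probability bounded below, the left side is $\gtrsim a^3$ and $\Theta_{a/2}\lesssim a^{5/2}$. Thus $\zeta^S\gtrsim a\lambda^2\Lambda$.

In both ranges the solvent term alone gives $\zeta^S\ge6\pi a$. We have proved

$$\zeta^S/a\asymp1+\min\{\lambda\gamma a^2,\lambda^2\Lambda\}.\tag{33}$$

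### D. The freely draining range

Let $\Phi\ge\Phi_1$ and $\gamma<\lambda$. The trial motions above with $v=0$, together with Eq. (30), give

$$\eta^{\rm eff}-1\lesssim\lambda\gamma,\qquad\zeta^P\le\gamma,\qquad\zeta^S/a\lesssim1+\lambda\gamma\min\{a^2,1\}.$$

Each of $\eta^{\rm eff}-1$, $\zeta^P$ and $\zeta^S$ is obtained by minimizing expressions $A+\gamma B$ with $A,B\ge0$. For the viscosity, $A\ge0$ because $\nabla u$ has mean $\nabla u_0$. The value at $\gamma$ is therefore at least $\gamma/\lambda$ times the value at $\gamma=\lambda$. Together with $\zeta^S\ge6\pi a$, this gives matching lower bounds.

In this range $\log(1+\gamma/\lambda)\asymp\gamma/\lambda$. Combining it with Eqs. (27), (29) and (33), and restoring units by Eq. (5), proves Eqs. (1)–(3).

At every $\Phi$, the choice $u=u_0$ also gives Debye's free-draining value [1] as an upper bound:

$$\eta^{\rm eff}/\eta_0\le1+\tfrac34\Phi h.\tag{34}$$

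The coefficient is $3/2$ if rotation is forbidden.

### E. Dilute chains in the nondraining limit

Fix a small $\lambda$. Since $\eta^{\rm eff}$ increases with $\gamma$, we may take $\gamma\ge1$, and we set $\xi=1$. Constants in this subsection may depend on $\lambda$. We use two known results.

* In a Poisson system of balls whose radii have all moments, the diameter of the component of a given point has all moments, provided the density is small enough [17].
* There is $\kappa\in(0,1)$ such that two independent Brownian paths in $\mathbb R^3$, started at distance at most $r$, avoid each other up to time $\tau$ with probability at most $C(r^2/\tau)^\kappa$ [18].

Group intersecting chains into clusters. Give each cluster the translation velocity $u_0(\bar x)$, where $\bar x$ is the mean of its starting points. Repeat the construction of Sec. III A with clusters in place of chains. A cube is now crowded only if two different clusters meet $B_Q$.

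Apply the first result to the balls of radius ${\rm diam}X_\alpha+25$ about the starting points. Every cluster near $P$ lies in the component containing the center of $P$. Hence the clusters are finite and $\omega_P$ has all moments.

A crowded cube of side $\rho$ requires two disjoint chains meeting $B_Q$. By Eq. (7) and Brownian scaling, the mean number of chains that first meet $B_Q$ after $s=1-\rho$ is $\lesssim\rho^2$. Pairs containing such a chain have mean number $\lesssim\rho^3$. In any other pair, both chains run for at least a time $\rho$ after reaching $B_Q$. The strong Markov property and the second result give

$${\rm Prob}(Q\text{ is crowded})\lesssim\rho^{2+\kappa}.$$

The variables $\omega_P$, $n_P$ and $k_Q$ have bounded moments of every order. So does $\mu(Q)/\ell^2$ for cubes of side $\ell$. Hölder's inequality gives $\langle(\omega_PZ_\rho)^p\rangle\lesssim\rho^{2+\kappa/2}$, and Eq. (16) yields

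$$\langle\omega_P^2M_P\rangle\lesssim\sum_{\rho\le\rho'\le1}(\rho/\rho')^{1/2}\rho^{3\kappa/8}+\gamma\ell\lesssim1,$$

uniformly in $\gamma$. This proves Eq. (4).

### F. Probes among polymers and fixed spheres

Add an independent Poisson array of fixed spheres of radius $a$ and nominal volume fraction $\Phi^{SP}$, and require $u=0$ inside them. The lower bounds in Eqs. (2) and (3) persist, since the class of trial motions is smaller. For a probe chain, the choice $u=0$ gives $\zeta^P\le N\zeta_0$ at all concentrations.

A probe sphere that overlaps a fixed sphere cannot move. We therefore consider its mean mobility $\bar m$, relative to the Stokes value. We use the empty-cavity probability introduced for fibers by Ogston [19].

Fix $0<\sigma<1$, and suppose the concentric ball of radius $a/\sigma$ meets no chain and no fixed sphere. Then the classical flow between concentric spheres [20], with everything outside at rest, is admissible. Its friction is

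$$6\pi\eta_0a\,\frac{4(1-\sigma^5)}{(1-\sigma)^4(4+7\sigma+4\sigma^2)},$$

and the mobility is at least the inverse of this. Equation (7) gives the probability that the cavity is empty. With $x=1/(\sigma t)$ we obtain

$$\bar m\ge\frac{(1-\sigma)^4(4+7\sigma+4\sigma^2)}{4(1-\sigma^5)}\exp\Big[-\Phi^{SP}\Big(1+\frac1\sigma\Big)^3-\Phi\Big(3x+\frac{6x^2}{\sqrt\pi}+x^3\Big)\Big].\tag{35}$$

The bound holds for all $\Phi$, $\Phi^{SP}$ and $t$, and it does not involve $h$. The mean mobility is thus positive at both arrest points of Ref. [7], $\Phi\simeq0.31$ and $\Phi^{SP}\simeq0.49$. For $\Phi^{SP}=0$, the choice $\sigma=t^{-1/2}$ shows that $\bar m\to1$ as $t\to\infty$ at any fixed $\Phi$.

## V. CONCLUSIONS

We have determined, up to absolute constants, the viscosity and two probe friction coefficients of strongly overlapping rigid Gaussian chains. The model assumes penetrable particles, rigid conformations, linear segment friction and steady Stokes flow. Within it, no hydrodynamic approximation was made. The effective medium picture of Ref. [7] changes in four respects.

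1. **Freezing.** The viscosity is finite at every concentration when $h$ is finite. As $h\to\infty$ it stays bounded for $\Phi<\Phi_0$ and grows as $\log h$ for $\Phi\ge\Phi_1$. This proves that the nondraining limit has a transition, and it gives the rate of divergence at large overlap.

2. **Concentration dependence.** Equation (1) covers strong overlap, where the effective medium equations have no physical solution. Let $l$ be the Kuhn length and $\phi$ the segment volume fraction. If $\zeta_0\asymp\eta_0l$, then $\Phi\asymp N^{1/2}\phi$ and $h\asymp N^{1/2}$. The viscosity increment is of order $N\phi^2\log(1+1/\phi)$. For rigid chains, the usual scaling form $N\phi^2$ thus acquires a logarithmic factor.

3. **Motion of a chain.** When $\Phi h\ge1$, Eqs. (1) and (2) give $\zeta^P\asymp\eta^{\rm eff}R_g/\Phi$. The friction is smaller by a factor of order $\Phi$ than the Stokes value based on the macroscopic viscosity.

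4. **Geometrical mismatch.** Within the range $t\le\Phi$, the friction of a sphere has a crossover at
$$t_*^2=\frac{h}{\Phi\log(1+h/\Phi)}.$$
For $t\lesssim t_*$ the sphere feels the macroscopic viscosity. For larger $t$, the polymer term in Eq. (3) falls as $t^{-2}$.

Several questions remain open. We have not evaluated $\Phi_0$, $\Phi_1$ or the prefactors. In particular, the threshold of the nondraining limit is not located. The percolation threshold of Brownian paths [9] is the natural candidate, but this is a conjecture. With fixed spheres present, and for $t>\Phi$, we have bounds but not matching ones.

## APPENDIX A: MOMENTS OF SUMS OVER CHAINS

We first recall Khas'minskii's argument [21]. Let $F$ be the time a Brownian path spends in a set, or a constant times the number of members of a finite family of closed sets that it meets. Suppose that $F$ has mean at most $F_0$ for an infinite path from any starting point.

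The probability that $F$ ever exceeds $2F_0$ is at most $1/2$. Restarting the path when this happens gives ${\rm Prob}(F>2jF_0)\le2^{-j}$. Consequently

$$\langle e^{F/4F_0}\rangle\le\sum_{j\ge0}e^{(j+1)/2}2^{-j}<10.\tag{A1}$$

Let $\nu$ be the intensity measure of the chains. Given $n_B$, the chains meeting $B$ are independent and identically distributed, and they are independent of the other chains. Since $n_B$ is Poisson with mean $\asymp\lambda\rho\lesssim1$, a variable $Z$ is tame whenever

$$\langle Z^p\mid n_B\rangle\le C_p^{1+n_B}\qquad\text{for all }p\ge1.\tag{A2}$$

In particular, a sum $\sum F_\alpha$ over the chains meeting $B$ is tame if $\int_{\{\alpha\text{ meets }B\}}F_\alpha^p\,d\nu\le C_p\lambda\rho$ for all $p$.

*Proof of (T1).* Ordering the hitting times of $p$ balls and using the strong Markov property gives

$$\langle{\rm vol}(r)^p\rangle\le p!\,\langle{\rm vol}(r)\rangle^p.$$

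Thus ${\rm vol}(r)/r$ is a weight for $r\lesssim1$. If $B$ has radius $r$, the Cauchy–Schwarz inequality gives

$$\int_{\{\alpha\text{ meets }B\}}W_\alpha^p\,d\nu=\lambda\langle{\rm vol}(r)W^p\rangle\le C_p\lambda\rho.$$

The chains in (T1) that miss $B$ contribute a sum independent of $n_B$. The same estimate at radius $C\xi$ bounds all its cumulants, and hence all its moments.

*Proof of (T2).* Let $\tau_\alpha(r)$ be the time chain $\alpha$ spends in $B(x,r)$. From any starting point its mean is at most $r^2$. Equations (7) and (A1) give $\int\tau_\alpha(r)^p\,d\nu\le C_p\lambda r^{2p+1}$ for $r\lesssim1$. Also,

$$I_\alpha^\rho(x)\le\sum_{j\ge0}(2^{-j}\rho)^{-2}\,\tau_\alpha(2^{1-j}\rho).$$

Minkowski's inequality now gives $\int(I_\alpha^\rho)^p\,d\nu\le C_p\lambda\rho$.

## APPENDIX B: PASSAGES BETWEEN GAUSSIAN CHAINS

We prove (T3), beginning with a counting fact. Consider a cubic array of cells in which, for each coordinate direction, at most a fraction $\varepsilon$ of the rows contain a blocked cell. Then some connected set of unblocked cells contains at least a fraction $1-3\varepsilon$ of the array.

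To see this, choose two cells $x,y$ independently and uniformly. They are joined through the rows $(\cdot,x_2,x_3)$, $(y_1,\cdot,x_3)$ and $(y_1,y_2,\cdot)$. Each row is uniformly distributed, so all three are unblocked with probability at least $1-3\varepsilon$. Fixing a suitable $x$ proves the claim.

Rescale $Q$ to the unit cube and put $\varepsilon=10^{-3}$. Fix an integer $m$ and a large power of two $M=M(m)$. A *box* is a cube of side $2/M$ in $Q$ with corners on the grid of step $1/M$. The boxes form an array of side $M-1$.

For a power of two $k\ge2M$, each box consists of cells of side $1/k$, with $(2k/M)^2$ rows in each direction. Call the box *clogged* if the chains meet more than $\varepsilon(2k/M)^2$ of its rows in total.

*Few clogged boxes imply a passage.* An unclogged box contains a connected free set that misses at most a fraction $3\varepsilon$ of it. Neighboring boxes share half their volume, so these sets overlap. If fewer than $m$ boxes are clogged, the counting fact also applies to the array of boxes.

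Assign to each box its lowest corner cube of side $1/M$. The free set misses at most a fraction $24\varepsilon$ of that cube. We obtain a connected free set of volume at least

$$(1-24\varepsilon)\Big(1-\frac{3m}{(M-1)^2}\Big)\Big(1-\frac1M\Big)^3.$$

This exceeds $15/16$ for large $M$. Thus $Y_Q>k$ requires at least $m$ clogged boxes.

*Many clogged boxes are improbable.* Fix $m$ boxes, with union $A$. Let $F$ be $k^{-2}$ times the number of their rows met by a path. For a row $T$, the potential

$$k^2\int_T\frac{dy}{|x-y|}$$

is positive and superharmonic, and it is $\gtrsim\log(k/M)$ on $T$. By optional stopping, the probability of hitting $T$ from $x$ is at most this potential divided by $c\log(k/M)$.

Almost every point of $A$ lies in at most 24 of the rows. From any starting point, therefore,

$$\langle F\rangle\lesssim\frac1{\log(k/M)}\sup_x\int_A\frac{dy}{|x-y|}\lesssim\frac{|A|^{2/3}}{\log(k/M)}\lesssim\frac{m^{2/3}}{M^2\log(k/M)}.$$

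If all $m$ boxes are clogged, then $\sum_\alpha F_\alpha\ge4\varepsilon m/M^2$. Apply Eq. (A1) to each chain after its first visit to $B$. Given $n_B$, this event has probability at most $10^{n_B}(k/M)^{-cm^{1/3}}$, with $c$ absolute. Summing over the choices of boxes gives

$${\rm Prob}(Y_Q>k\mid n_B)\le C_m\,10^{n_B}\,k^{-cm^{1/3}}.$$

Since $m$ is arbitrary, Eq. (A2) holds for $Y_Q$.

## APPENDIX C: PROBABILITY THAT A CHAIN LINKS TWO ANCHORS

Linking two anchors imposes eighteen requirements of the form (21). Divide $[0,1]$ into eighteen equal intervals and assign one requirement to each. For the requirement $(\alpha,i,j)$ define

$$\varphi(y)=r^{-3}\int_{T_i}\mathbf 1\{y-X_\alpha(s)\in B(re_j/2,\varepsilon_0r)\}\,ds.$$

This function has integral $\pi\varepsilon_0^3/6$ and is supported in $B(z,4)$. Convolution with a probability measure does not increase the Coulomb energy. The first bound in Eq. (20) therefore gives

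$$\iint\frac{\varphi(y)\varphi(y')}{|y-y'|}\,dy\,dy'\lesssim K_1,$$

uniformly in $r$.

Let $O=\int\varphi(X_\beta(s'))\,ds'$, integrated over the second half of the assigned interval. The set (21) has area at least $r^3O$. Suppose that $X_\beta$ begins the interval in $B(z,R)$.

During the second half, its density is bounded above everywhere, and it is bounded below on $B(z,4)$ by a positive constant depending on $R$. Hence $\langle O\rangle\ge c(R)>0$. The Brownian Green function is $1/(2\pi|y-y'|)$, so the energy bound gives $\langle O^2\rangle\lesssim K_1$.

By the Paley–Zygmund inequality, $O\ge c(R)/2$ with probability at least some $p(R)>0$. Choose $R'\ge R$ so that the path leaves $B(z,R')$ during the interval with probability at most $p(R)/2$. With probability at least $p(R)/2$, the requirement is met and the path remains in $B(z,R')$.

Start with $R=2$ and repeat this step eighteen times, using the Markov property. Let $c_1$ be the least of the numbers $c(R)/2$, and let $p_0$ be the product of the numbers $p(R)/2$. Let $K$ be the larger of $K_1$ and the final radius. These constants are independent of $r$ and of the anchors, as required in Sec. III C.
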